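\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\TCD}{\mathrm{wTCD}}
\newcommand{\mD}{\mathcal{D}}

\title[The Raychaudhuri inequality and splitting]{The Raychaudhuri inequality and the splitting of generalized Lorentzian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a generalized Lorentzian product of the real line and a time-dependent metric space is static as soon as it satisfies the synthetic strong energy condition. This answers a question of Soultanis. The slices are arbitrary locally compact length spaces: infinitesimal Hilbertianity, non-branching and global hyperbolicity are not assumed.

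The splitting follows from a sharp Raychaudhuri inequality, including the shear term, which we derive from synthetic timelike Ricci lower bounds. The curvature bound itself produces a square integrable second fundamental form along almost every fibre. It also forces the slice metrics to be $1/2$-H\"older continuous in time, and it gives warped product rigidity in the cases of equality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and outline of results}

Let $-\mathrm ds^2+g_s$ be a smooth spacetime metric on $I\times X$, with $\dim X=n$. The second fundamental form $\kappa$ of the slices and their mean curvature $\theta=\tr\kappa$ obey the Raychaudhuri equation
\begin{equation}\label{eq:smooth}
\partial_s\theta+|\kappa|^2=-\mathrm{Ric}(\partial_s,\partial_s).
\end{equation}
This identity is used in two ways. Replacing $|\kappa|^2$ by $\theta^2/n$ controls volumes and leads to singularity theorems. The discarded part, the \emph{shear}, controls distances. It is the source of the isometry in the splitting theorems of Eschenburg, Galloway and Newman \cite{esc,gal,new}.

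The first use has a well developed counterpart on Lorentzian length spaces \cite{KS}. The timelike curvature-dimension condition of Cavalletti--Mondino \cite{CM}, which builds on \cite{mcc,MS}, implies volume and d'Alembert comparison and Hawking's theorem \cite{CM,octet}. Much less is known about the second use. Splitting theorems under Ricci bounds are available for $C^1$ metrics \cite{BGMOS} and for smooth Finsler spacetimes \cite{COO}, whereas the splitting theorem of \cite{BORS} for Lorentzian length spaces needs a sectional bound. In positive signature, Gigli's splitting theorem \cite{gig} reaches the shear through a Bochner inequality, and requires infinitesimal Hilbertianity.

Soultanis \cite{sou} isolated this difficulty. He constructed the \emph{generalized Lorentzian product} $I\times_{\mathcal F}X$, in which $g_s$ is replaced by a family $\mathcal F=\{d_s\}$ of distances on a topological space. He asked \cite[Section 1.5]{sou} whether the synthetic strong energy condition on $\R\times_{\mathcal F}X$ forces the distances $d_s$ and the slice measures $m_s$ to be independent of $s$, and he proved this for the measures \cite[Corollary 1.7]{sou}. Calisti--Ketterer--S\"amann \cite{CKS} obtained a splitting theorem for the generalized cones $d_s=f(s)d$ of \cite{AGKS}, which have no shear by construction.

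\medskip\noindent In this article we recover the shear from the synthetic curvature bound. We prove (1) the splitting asked for by Soultanis (Theorem \ref{thm:split}), (2) the full inequality corresponding to \eqref{eq:smooth} (Theorem \ref{thm:ray}), and (3) an explicit bound for the change of distances in time (Theorem \ref{thm:dist}). All three concern generalized products. We do not address the construction of a product structure from a single timelike line.

\subsection{Generalized Lorentzian products}

Let $I\subset\R$ be an open interval, $X$ a locally compact space, and $\mathcal F=\{d_s\}_{s\in I}$ a family of length metrics inducing its topology.\footnote{The construction in \cite{sou} depends only on the induced length metrics, so this is no restriction.} As in \cite{sou}, we assume that for compact $J\subset I$ and $V\subset X$ there are $r_0>0$ and a modulus of continuity $\omega$ with
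\begin{equation}\label{eq:cont}
\Big|\log\frac{d_s(x,y)}{d_{s'}(x,y)}\Big|\le\omega(|s-s'|)\quad\text{for } s,s'\in J \text{ and } x\neq y\in V \text{ with }\inf_{t\in J}d_t(x,y)<r_0.
\end{equation}
The family is \emph{log-Lipschitz} if $\omega$ can always be taken linear. The product $Y=I\times_{\mathcal F}X$ is $I\times X$ with the Lorentzian length $\int(1-|\dot\beta_s|_s^2)^{1/2}\ud s$ for curves $s\mapsto(s,\beta_s)$, where $|\cdot|_s$ is the metric speed for $d_s$. Its reference measure is
\[
\bm m=m_s\otimes\mathrm ds,\qquad m_s=\rho(s,\cdot)\,m,
\]
where $m$ is a Radon measure on $X$ with full support and $\log\rho$ is Borel and locally bounded. This is the local comparability of the $m_s$ assumed in \cite{sou}. The infinitesimal doubling property assumed there is not needed.

Throughout, $p\in(0,1)$, $K\in\R$, $N\in(1,\infty)$ and $n:=N-1$. Our curvature hypothesis is the weak entropic condition $\TCD_p(K,N)$, and we only need it locally; see Definition \ref{def:tcd}. That definition admits all maximizers of positive length, while \cite[Definition 2.9]{sou} only tests transports along maximizers that are timelike almost everywhere. For log-Lipschitz families, which is the setting in which \cite{sou} shows that $Y$ is a Lorentzian length space, the condition of \cite{sou} implies ours locally (Proposition \ref{prop:compare}). For merely continuous families we use Definition \ref{def:tcd}, since there need not a priori be enough timelike maximizers to test.

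\subsection{Splitting}

\begin{thm}\label{thm:split}
Suppose that $(\R\times_{\mathcal F}X,\bm m)$ satisfies $\TCD_p(0,N)$ locally. Then there are a metric $d$ and a measure $m_0$ on $X$ such that
\[
d_s=d\ \text{ for all } s,\qquad m_s=m_0\ \text{ for a.e.\ } s.
\]
If $d$ is complete and $\TCD_p(0,N)$ holds globally, then $(X,d,m_0)$ satisfies the entropic $\mathrm{CD}(0,N-1)$ inequality of \cite{EKS} for all compactly supported marginals with bounded densities.
\end{thm}

The products $hI\times_{\mathcal F}X$ of \cite{sou} also allow a continuous lapse $h(s,x)$. If every fibre $I\times\{x\}$ is a complete timelike line, then $h$ depends on $s$ alone (Lemma \ref{lem:lapse}), and Theorem \ref{thm:split} applies after a change of the time variable.

\subsection{The Raychaudhuri inequality}

A locally Lipschitz function $f$ on $X$ has a minimal upper gradient $|Df|_s$ with respect to $d_s$, defined in Section \ref{sec:ug}. For $C^1$ functions on a manifold with continuous metrics $g_s$ it equals $|\mathrm df|_{g_s}$. Given a locally Lipschitz map $\phi:X\to\R^k$, let $X_\phi$ be the set of points $x$ at which
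\[
|D(\zeta\cdot\phi)|_s(x)^2=\zeta^TG(s,x)\zeta\qquad\text{for all } \zeta\in\R^k,\ s\in I,
\]
with positive definite matrices $G(s,x)$. Three cases matter. For $k=0$ we have $X_\phi=X$. For $k=1$ we have $X_\phi=\{|D\phi|_s>0\}$ and $G=|D\phi|_s^2$, \emph{whatever the slices are}. If the slices are Riemannian and $\phi$ is a chart, then $G$ is the inverse metric tensor.

\begin{thm}\label{thm:ray}
Suppose that $(I\times_{\mathcal F}X,\bm m)$ satisfies $\TCD_p(K,N)$ locally, and let $\phi:X\to\R^k$ be locally Lipschitz. For $m$-a.e.\ $x\in X_\phi$ the following hold.
\begin{itemize}
\item[(a)] $k\le n$, the function $\log\rho(\cdot,x)$ agrees a.e.\ with a locally semiconcave function, and $G(\cdot,x)\in W^{1,2}_{\rm loc}(I)$.
\item[(b)] The functions $\theta=\partial_s\log\rho$ and $\kappa=-\frac12G^{-1/2}(\partial_sG)G^{-1/2}$ satisfy
\begin{equation}\label{eq:ray}
\partial_s\theta+|\kappa|^2+\frac{(\theta-\tr\kappa)^2}{n-k}+K\le0
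\end{equation}
as distributions on $I$, where $|\kappa|^2=\tr(\kappa^2)$. If $k=n$, then $\theta=\tr\kappa$ and the quotient is omitted.
\end{itemize}
\end{thm}

For a smooth weighted spacetime and a chart $\phi$, inequality \eqref{eq:ray} is precisely the Bakry--\'Emery bound $\mathrm{Ric}_N(\partial_s,\partial_s)\ge K$, so it cannot be improved. For a metric $-\mathrm ds^2+g_s$ that is only continuous, with its volume measure and $n=\dim X$, the theorem shows that the left side of \eqref{eq:smooth} is well defined along almost every fibre and is at most $-K$. The case $k=0$ is the shear-free inequality, which is essentially \cite[Theorem 6.2]{sou} with the sharp dimension; compare the localization in \cite{CM}.

\subsection{Distortion of distances and warped product rigidity}

The case $k=1$ integrates to an estimate in which the measure no longer appears. For a Lipschitz function $\chi$ with compact support in $I$ put
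\[
\mathcal I(\chi)=\int_I(n\dot\chi^2-K\chi^2)\ud s .
\]

\begin{thm}\label{thm:dist}
Suppose that $(I\times_{\mathcal F}X,\bm m)$ satisfies $\TCD_p(K,N)$ locally. Then $\mathcal I\ge0$. If $s<t$ and $\chi>0$ on $[s,t]$, then for all $x\ne y$ in $X$
\begin{equation}\label{eq:dist}
\Big|\log\frac{d_t(x,y)/\chi(t)}{d_s(x,y)/\chi(s)}\Big|^2\le\mathcal I(\chi)\int_s^t\frac{\mathrm du}{\chi(u)^2}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:main}
Under the same hypothesis the following hold.
\begin{itemize}
\item[(a)] For compact $J\subset I$ there is $C=C(K,N,I,J)$ such that $|\log(d_t/d_s)|\le C|t-s|^{1/2}$ for $s,t\in J$. All causal diamonds are compact if and only if one slice is complete.
\item[(b)] If $K=0$ and $I=(s_-,s_+)$, then for $s<t$
\[
\Big|\log\frac{d_t}{d_s}\Big|^2\le n(t-s)\Big(\frac1{s-s_-}+\frac1{s_+-t}\Big).
\]
\item[(c)] If $K=0$ and $I=(0,\infty)$, then for $s<t$
\[
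e^{-\sqrt n}\,(t/s)^{(1-\sqrt n)/2}\le d_t/d_s\le e^{\sqrt n}\,(t/s)^{(1+\sqrt n)/2}.
\]
\item[(d)] If $K=n$, then $|I|\le\pi$. If moreover $I=(0,\pi)$, then $d_s=\sin(s)\,d_{\pi/2}$ for all $s$, and $m_s/\sin^n(s)$ is a.e.\ independent of $s$.
\item[(e)] If $m_s=f(s)^nm$, where $f>0$ solves $n\ddot f+Kf=0$, then $d_s/f(s)$ is independent of $s$.
\end{itemize}
\end{cor}

The equivalence in (a) fails without a curvature bound, even for smooth metrics \cite{san}. Part (b) is a singularity theorem: any change of a single distance bounds the lifetime of all fibres in one time direction. It is also a bi-Lipschitz almost splitting theorem, optimal up to a constant factor (Remark \ref{rmk:wave}). Here all fibres are long. One long maximizer does not suffice for almost splitting under Ricci bounds \cite{GGMOWZ}. Part (c) bounds the Kasner exponents of a synthetic big bang, and (e) says that a volume cone is a metric cone.

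\medskip\noindent\emph{Method.} Transport along the fibres sees only $\rho$. To see the distances, we transport measures whose densities oscillate in $\phi$ at a small scale $r$. The spatial displacements are then of order $r$, so the Lorentzian cost reduces to a quadratic action, while the change of density stays of order one. As $r\to0$, the curvature condition passes to a linear system on $\R^k$ with Hamiltonian $\frac12\zeta^TG(s,x)\zeta$. The linear algebra in this model is the Jacobian computation of \cite{mcc,MS}. The main work is to realize its motions in $X$, and to show that \emph{every} optimal plan with controlled entropy follows them. For the first task we slide mass along curve fragments, in the spirit of Alberti representations \cite{bate,BES}. The second replaces any use of non-branching.

\subsection*{Organization of the paper}
Section \ref{sec:back} fixes the curvature condition. Section \ref{sec:grad} treats upper gradients and constructs approximate translations of $X$. Section \ref{sec:fibre} contains the main comparison argument. Theorem \ref{thm:ray} is proved in Section \ref{sec:ray}, and the remaining results in Section \ref{sec:rigid}. Appendix \ref{sec:app} relates our hypotheses to those of \cite{sou}.

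\section{Background}\label{sec:back}

\subsection{Causal curves}

By \eqref{eq:cont}, absolute continuity of curves in $X$ and local Lipschitz continuity of functions on $X$ do not depend on $s$. If $\beta$ is absolutely continuous, then for a.e.\ $u$ the metric speeds $|\dot\beta_u|_s$ exist for all $s$ and are continuous in $s$. A future directed \emph{causal curve}, parametrized by time, is a curve $\gamma(s)=(s,\beta_s)$, $s\in[t_0,t_1]$, with $\beta$ absolutely continuous and $v(s):=|\dot\beta_s|_s\le1$ a.e. It is \emph{timelike} if $v<1$ a.e. Its duration, length and \emph{deficit} are
\[
\Delta=t_1-t_0,\qquad L=\int_{t_0}^{t_1}\sqrt{1-v^2}\ud s,\qquad \mD=\Delta-L .
\]
Since $1-\sqrt{1-v^2}\ge v^2/2$, we have
\begin{equation}\label{eq:deficit}
\int v^2\ud s\le2\mD,\qquad|\{v>1/2\}|\le8\mD .
\end{equation}
The time separation $\tau$ of two points is the supremum of $L$ over the causal curves joining them. A curve attaining it is a \emph{maximizer}.

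\subsection{Synthetic timelike Ricci curvature bounds}

A \emph{plan} $\eta$ is a Borel probability measure on causal curves of positive length, topologized by uniform convergence after rescaling the parameter affinely to $[0,1]$. We write $\E$ for integration against $\eta$. Let $e_0,e_1$ be the endpoint maps. For $0<\lambda<1$ let $e_\lambda(\gamma)$ be a point at which $\gamma$ has covered the fraction $\lambda$ of its length. This point is unique for all but countably many $\lambda$, and any jointly Borel choice is allowed.

A pair of probability measures $(\mu_0,\mu_1)$ is \emph{chronological} if both have compact support and bounded density with respect to $\bm m$, and each point of $\spt\mu_0$ is joined to each point of $\spt\mu_1$ by a timelike curve. A plan with $(e_i)_*\eta=\mu_i$ is \emph{$p$-optimal} if $\E L^p\ge\int\tau^p\ud\pi$ for every coupling $\pi$ of $\mu_0$ and $\mu_1$. It is then concentrated on maximizers.

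Let $\Ent$ be the entropy relative to $\bm m$. Put $\sigma^\lambda(T)=\mathsf s(\lambda T)/\mathsf s(T)$, where $\ddot{\mathsf s}+\frac KN\mathsf s=0$, $\mathsf s(0)=0$ and $\dot{\mathsf s}(0)=1$, with $\sigma^\lambda(T)=\infty$ if $KT^2\ge N\pi^2$.

\begin{defn}\label{def:tcd}
$(Y,\bm m)$ satisfies $\TCD_p(K,N)$ in an open set $U$ if every chronological pair supported in $U$ has a $p$-optimal plan $\eta$ such that the measures $\mu_\lambda=(e_\lambda)_*\eta$ satisfy
\begin{equation}\label{eq:tcd}
e^{-\Ent(\mu_\lambda)/N}\ge\sigma^{1-\lambda}(T_\eta)\,e^{-\Ent(\mu_0)/N}+\sigma^\lambda(T_\eta)\,e^{-\Ent(\mu_1)/N},\qquad\lambda\in[0,1],
\end{equation}
where $T_\eta=(\E L^2)^{1/2}$. The condition holds \emph{locally} if such sets $U$ cover $Y$, and \emph{globally} if $U=Y$ is allowed.
\end{defn}

This is the weak entropic condition of \cite{CM}, formulated with plans as in \cite{braun} and required only for chronological pairs. \emph{From now until the appendix we assume that it holds locally.}

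Call an open set $J\times O$, with $J$ a relatively compact subinterval of $I$, a \emph{box} if the condition holds in it, $|K||J|^2<1$, and there is a compact set $V\supset O$ with the following properties.
\begin{itemize}
\item The estimate \eqref{eq:cont} holds for all $s,s'\in\bar J$ and all $x\ne y\in V$.
\item For $s\in\bar J$, any two points of $O$ are joined by a $d_s$-geodesic in $V$.
\item Causal curves with endpoints in $J\times O$ lie in $J\times V$.
\end{itemize}
Every point lies in a box: take a small compact ball $V$, a much smaller concentric ball $O$, and a short interval $J$. The space $X$ is connected, locally compact and metrizable, hence separable. So countably many boxes cover $Y$.

We use two standard facts. By Jensen's inequality, if a probability measure $\mu$ is concentrated on a finite disjoint union of sets $Z_i$ of finite measure, then
\begin{equation}\label{eq:jensen}
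\Ent(\mu)\ge\sum_i\mu(Z_i)\log\frac{\mu(Z_i)}{\bm m(Z_i)} .
\end{equation}
If $t_0,t_1$ are random variables uniformly distributed on intervals $[a_i,a_i+l_i]$ with $a_0+l_0<a_1$, then optimality of the monotone coupling \cite[Theorem 2.9]{sant} gives
\begin{equation}\label{eq:monotone}
\E(t_1-t_0)^p\le\int_0^1\big(a_1-a_0+(l_1-l_0)u\big)^p\ud u .
\end{equation}

\begin{lemma}\label{lem:occ}
Let $\eta$ be a plan given by Definition \ref{def:tcd} for a pair in a box, with $\Ent(\mu_i)\le M$ for $i=0,1$. There is a modulus of continuity $\varpi$, depending only on $M$, $N$ and the box, such that for all Borel $Z\subset J\times V$ and all $\lambda$
\[
\mu_\lambda(Z)\le\varpi(\bm m(Z)),\qquad\E\,\big|\{s: v(s)\le1/2,\ \gamma(s)\in Z\}\big|\le\varpi(\bm m(Z)).
\]
\end{lemma}

\begin{proof}
As $|K|T_\eta^2<1$, the two coefficients in \eqref{eq:tcd} add up to at least $1/2$. Hence $\Ent(\mu_\lambda)\le M+N\log2$. Applying \eqref{eq:jensen} to $Z$ and its complement in $J\times V$ gives $\mu_\lambda(Z)\log(1/\bm m(Z))\le C$, which is the first bound. The second follows from the first, because
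\[
\int_{\{v\le1/2\}}1_Z(\gamma(s))\ud s\le2\int1_Z(\gamma(s))\sqrt{1-v^2}\ud s=2L\int_0^11_Z(e_\lambda(\gamma))\ud\lambda .\qedhere
\]
\end{proof}

\section{Upper gradients and approximate translations}\label{sec:grad}

\subsection{Upper gradients}\label{sec:ug}

A \emph{test family} is a random absolutely continuous curve $\beta:[0,1]\to X$, defined on a probability space $(\Omega,P)$, together with a measurable set $A\subset\Omega\times[0,1]$, such that the image of $(P\otimes\mathcal L^1)|_A$ under the evaluation map is absolutely continuous with respect to $m$. We denote points of $A$ by $(\beta,u)$. A Borel function $g:X\to[0,\infty)$ is an \emph{$s$-upper gradient} of a locally Lipschitz function $f$ if, for every test family,
\begin{equation}\label{eq:ug}
|(f\circ\beta)'(u)|\le g(\beta_u)\,|\dot\beta_u|_s\qquad\text{a.e.\ on }A .
\end{equation}
The local Lipschitz constant of $f$ is an example. The class is closed under countable infima and under changes on $m$-null sets. It therefore has an $m$-a.e.\ minimal element, denoted $|Df|_s$. This is a version, defined through plans, of the minimal $*$-upper gradient of Bate--Eriksson-Bique--Soultanis \cite{BES}.

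Directly from the definition, $f\mapsto|Df|_s$ is a.e.\ subadditive and absolutely homogeneous. By \eqref{eq:cont}, on compact subsets of $I\times X$ we have
\begin{equation}\label{eq:ugcont}
|Df|_s\le e^{\omega(|s-s'|)}|Df|_{s'} .
\end{equation}
Given $\phi:X\to\R^k$, choose representatives of $|D(\zeta\cdot\phi)|_s$ for rational $(s,\zeta)$, set them to zero on a null set outside which these relations hold, and extend by continuity. We obtain jointly Borel representatives which are, for every $x$, continuous in $(s,\zeta)$, seminorms in $\zeta$, and subject to \eqref{eq:ugcont}. We always use these. Then $X_\phi$ is Borel and $G(\cdot,x)$ is continuous. Moreover, at a.e.\ point of $A$ the inequality \eqref{eq:ug} for $f=\zeta\cdot\phi$ and $g=|Df|_s$ holds for all $s$ and $\zeta$ at once.

By Lemma \ref{lem:occ}, the spatial part of a plan $\eta$ as in that lemma is a test family with $A=\{v\le1/2\}$. Hence for $\eta$-a.e.\ curve and a.e.\ $s$ with $v(s)\le1/2$,
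\begin{equation}\label{eq:ugplan}
|\zeta\cdot(\phi\circ\beta)'(s)|\le|D(\zeta\cdot\phi)|_s(\beta_s)\,v(s)\qquad\text{for all }\zeta\in\R^k.
\end{equation}

Upper gradients determine the distances. The argument is modelled on the Sobolev-to-Lipschitz property of curvature-dimension spaces, cf.\ \cite{gig}.

\begin{lemma}\label{lem:StL}
Let $s\in I$ and $\ell\ge0$. If $f$ is locally Lipschitz and $|Df|_s\le\ell$ a.e., then $f$ is $\ell$-Lipschitz for $d_s$.
\end{lemma}

\begin{proof}
Fix $x\in X$, a box containing $(s,x)$, and $\alpha\in(0,1/4)$. Put $\alpha'=\alpha(1+\alpha)$. For $y\ne x$ let $T=d_s(x,y)/\alpha$, and let $\mu_0,\mu_1$ be the normalized restrictions of $\bm m$ to compact neighbourhoods of $(s,x)$ and $(s+T,y)$. Suppose that $y$ is close to $x$ and that the neighbourhoods are small enough. Following a $d_s$-geodesic at constant speed then joins any point of the first neighbourhood to any point of the second with $v\le\alpha'$. So the pair is chronological, and a.e.\ curve of the plan from Definition \ref{def:tcd} has $L\ge\Delta\sqrt{1-\alpha'^2}$.

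For such a curve, Jensen's inequality gives $\int v\le\alpha'\Delta$, and \eqref{eq:deficit} gives $|\{v>1/2\}|\le8\alpha'^2\Delta$. Use \eqref{eq:ugplan} and \eqref{eq:ugcont} where $v\le1/2$, and the Lipschitz continuity of $f$ on $V$ elsewhere. This yields
\[
|f(\beta_{t_1})-f(\beta_{t_0})|\le\big(e^{\omega(2T)}\ell\alpha'+C\alpha'^2\big)\Delta
\]
for a.e.\ curve, with $C$ depending only on $f$ and the box. Shrink the neighbourhoods, let $y\to x$, and then let $\alpha\to0$. We find $\limsup_{y\to x}|f(y)-f(x)|/d_s(x,y)\le\ell$ at every $x$. As $d_s$ is a length metric, the claim follows.
\end{proof}

\subsection{Approximate translations}

The next proposition moves $\phi$ by a prescribed small vector, at almost optimal cost and preserving the measure. It does not use the curvature bound. Write $m_E=m|_E/m(E)$.

\begin{prop}\label{prop:transl}
Let $E\subset X_\phi$ be Borel with $0<m(E)<\infty$. Let $s\in I$, $z\in\R^k$ and $c>0$ satisfy $z^TG(s,x)^{-1}z<c^2$ for all $x\in E$. Then there are couplings $\pi_r$ of $m_E$ with itself, and numbers $\eps_r\to0$, such that as $r\to0$
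\[
\pi_r\big(\{(x,y): d_s(x,y)\le cr,\ |\phi(y)-\phi(x)-rz|\le\eps_rr\}\big)\to1 .
\]
\end{prop}

\begin{proof}
We may assume $z\ne0$. By a diagonal argument it suffices to obtain the error $\eps r$ for each fixed $\eps>0$. Call a Borel set $E'\subset E$ \emph{good} if there are measures $\pi_r'$ with both marginals at most $m|_{E'}$, with total mass tending to $m(E')$, and concentrated on the pairs that satisfy both estimates. If $E$ is good, we complete $\pi'_r/m(E)$ to a coupling and are done. Countable disjoint unions of good sets are good. By exhaustion, it is enough to find a good subset of positive measure in any $E'\subset E$ with $m(E')>0$.

Shrinking $E'$, we may assume that $G(s,\cdot)$ and its inverse are bounded on $E'$, and that $z^TG(s,\cdot)^{-1}z\le c'^2$ there for some $c'<c$. Let $\delta>0$ be small in terms of these bounds, $c$, $c'$ and $\eps$. Shrinking again, we have on $E'$
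\[
(1+\delta)^{-2}G_0\le G(s,\cdot)\le(1+\delta)^2G_0,
\]
where $G_0$ is one of the values of $G(s,\cdot)$ on $E'$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm given by $G_0^{-1}$, and put $f=\langle z,\phi\rangle/\|z\|$. Then $|Df|_s\ge(1+\delta)^{-1}$ on $E'$. By the minimality of $|Df|_s$, there is a test family, with $A$ of positive measure, such that on $A$
\[
\beta_u\in E',\qquad(f\circ\beta)'(u)>(1+\delta)^{-2}|\dot\beta_u|_s .
\]
Here we have reversed the curves, if necessary, to fix the sign. On the other hand, \eqref{eq:ug} for all $\zeta\cdot\phi$ gives $\|(\phi\circ\beta)'\|\le(1+\delta)|\dot\beta_u|_s$ a.e.\ on $A$. Hence $|\dot\beta_u|_s>0$ and
\[
\Big\|\frac{(\phi\circ\beta)'(u)}{|\dot\beta_u|_s}-\frac z{\|z\|}\Big\|^2\le(1+\delta)^2+1-2(1+\delta)^{-2}\le7\delta .
\]
Shrink $A$, keeping its measure positive, so that $a\le|\dot\beta_u|_s\le(1+\delta)a$ on $A$ for a constant $a>0$. By Egorov's theorem we may also assume that the difference quotients defining $|\dot\beta_u|_s$ and $(\phi\circ\beta)'(u)$ converge uniformly on $A$. Put $h=r\|z\|/a$. For small $r$ and $(\beta,u)\in A$ with $u+h\le1$, we then have
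\[
d_s(\beta_u,\beta_{u+h})\le(1+2\delta)r\|z\|\le cr,\qquad|\phi(\beta_{u+h})-\phi(\beta_u)-rz|\le C\sqrt\delta\,r\le\eps r .
\]

Let $\varrho\,m$ be the image of $(P\otimes\mathcal L^1)|_A$ under evaluation, and let $E''=E'\cap\{\varrho>0\}$. Define $q(\beta,u)=1/\varrho(\beta_u)$ on $A$, and $q=0$ elsewhere in $\Omega\times\R$. The image of $q\,P\otimes\mathcal L^1$ under evaluation is $m|_{E''}$. Let $\pi_r'$ be the image of
\[
\min\{q(\beta,u),\,q(\beta,u+h)\}\ \mathrm dP\ud u
\]
under $(\beta,u)\mapsto(\beta_u,\beta_{u+h})$. Both marginals are at most $m|_{E''}$. The total mass tends to $m(E'')>0$, by the continuity of translations in $L^1$. Thus $E''$ is good.
\end{proof}

\begin{cor}\label{cor:equi}
Let $E$ be as above, with $G(s,\cdot)^{-1}$ bounded on $E$ for some $s$, and let $\Lambda>0$. As $r\to0$, the law of $\phi/r$ modulo $\Lambda\Z^k$ under $m_E$ converges weakly to the uniform measure on the torus.
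\end{cor}

\begin{proof}
By Proposition \ref{prop:transl}, every weak limit is invariant under all translations.
\end{proof}

\section{Comparison along a fibre}\label{sec:fibre}

Fix a box $J\times O$, a locally Lipschitz map $\phi:X\to\R^k$, and one of the metrics $d=d_s$ with $s\in J$. Call $x_0\in O\cap X_\phi$ \emph{generic} if for every $\eps>0$ there is a compact set $E\subset O\cap X_\phi$, with $m(E)>0$, all of whose points $x$ satisfy
\begin{equation}\label{eq:generic}
d(x,x_0)\le\eps,\quad\sup_{s\in\bar J}|G(s,x)-G(s,x_0)|\le\eps,\quad\int_J|\rho(s,x)-\rho(s,x_0)|\ud s\le\eps^2 .
\end{equation}
The map $x\mapsto(x,G(\cdot,x),\rho(\cdot,x))$ is Borel, with values in a separable metric space. Almost every point of $O\cap X_\phi$ is mapped into the support of the image measure, and is therefore generic.

Fix a generic point $x_0$, and abbreviate $G(s)=G(s,x_0)$ and $\rho(s)=\rho(s,x_0)$.

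\begin{prop}\label{prop:main}
Let $J'\subset J$ be an open interval. On $J'$ let $S$ be a symmetric matrix solution of $\dot S=-SGS$, let $w>0$ solve $\dot w=\tr(GS)\,w$, and let $b$ be a positive affine function. Put $F=(b\rho w)^{1/N}$. If $s_0<s_1$ and $s_{1/2}=(s_0+s_1)/2$ are Lebesgue points of $\rho$ in $J'$, then
\begin{equation}\label{eq:main}
F(s_{1/2})\ge\sigma^{1/2}(s_1-s_0)\,\big(F(s_0)+F(s_1)\big).
\end{equation}
\end{prop}

For $k=0$ we have $w\equiv\mathrm{const}$. The proof below covers this case, with $\R^0$ a point of measure one.

\begin{proof}
Put $T=s_1-s_0$ and $|z|_s^2=z^TG(s)^{-1}z$, and normalize $w(s_0)=1$.

\smallskip\noindent\emph{Step 1: the linear model.}
Let $W$ solve $\dot W=GSW$ with $W(s_0)=\mathrm{Id}$, so that $\det W=w$. Let $B$ be the closed unit ball of $\R^k$ and $B_s=W(s)B$. Then $|B_s|=w(s)|B|$. For an $H^1$ curve $\xi$ in $\R^k$, the equation for $S$ gives
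\[
\mathcal A(\xi):=\int_{s_0}^{s_1}|\dot\xi|_s^2\ud s=\Big[\xi^TS\xi\Big]_{s_0}^{s_1}+\int_{s_0}^{s_1}|\dot\xi-GS\xi|_s^2\ud s .
\]
Choose $\Lambda$ so large that the unit neighbourhoods of $B_{s_0}$ and $B_{s_1}$ lie in $(-\Lambda/4,\Lambda/4)^k$, and that every curve from $B_{s_0}$ to $B_{s_1}+\Lambda z$ with $z\in\Z^k\setminus\{0\}$ has
\[
\mathcal A>\sum_{i=0,1}\max_{\xi\in B_{s_i}}|\xi^TS(s_i)\xi| .
\]
For $i=0,1$ let $Q_i$ be a continuous $\Lambda\Z^k$-periodic function equal to $\xi^TS(s_i)\xi$ on $B_{s_i}$. If $\xi(s_0)\in B$ and $\xi(s_1)\in B_{s_1}+\Lambda\Z^k$, it follows that
\begin{equation}\label{eq:model}
\mathcal A(\xi)\ge Q_1(\xi(s_1))-Q_0(\xi(s_0)),\quad\text{with equality if and only if }\xi=W\xi(s_0).
\end{equation}

We now take a small $\eps>0$, a set $E$ as in \eqref{eq:generic}, and then a much smaller $r>0$. Constants $C$ are independent of $\eps$ and $r$. The symbol $o(1)$ denotes a quantity that tends to zero when first $r\to0$ and then $\eps\to0$.

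\smallskip\noindent\emph{Step 2: the marginals.}
Let $\psi\ge0$ be continuous and $\Lambda\Z^k$-periodic, with mean value one and support in the $\eps$-neighbourhood of $\Lambda\Z^k$. Approximating the uniform measure on $B$ weakly by empirical measures, choose $z_1,\dots,z_M\in B$ such that
\begin{equation}\label{eq:psi}
\frac1M\sum_j\psi(\xi-W(s_i)z_j)\le(1+\eps)\frac{\Lambda^k}{|B_{s_i}|}\qquad\text{for all }\xi\text{ and } i=0,1 .
\end{equation}
Let $l=\lceil1/\eps\rceil$ and $t^a=s_0+aT/l$, and put $z_{ja}=(W(t^a)-W(t^{a-1}))z_j$ for $1\le a\le l$. Then $|z_{ja}|\le C/l$. For each $j$, apply Proposition \ref{prop:transl} to the times $t^a$ and the vectors $z_{ja}$, and glue the $l$ couplings. We get random points $x^0,\dots,x^l$, each with law $m_E$, such that
\begin{equation}\label{eq:chain}
\begin{gathered}
d_{t^a}(x^{a-1},x^a)\le r\big(|z_{ja}|_{t^a}+C\eps/l\big)\quad(1\le a\le l),\\
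\big|\phi(x^l)/r-\phi(x^0)/r-(W(s_1)z_j-z_j)\big|\le\eps_r
\end{gathered}
\end{equation}
on an event whose probability tends to one as $r\to0$. Here $\eps_r\to0$ for fixed $\eps$. Let $\pi^j$ be the law of $(x^0,x^l)$ restricted to that event. The measure
\[
\frac1M\sum_j\psi\big(\phi(x)/r-z_j\big)\,\pi^j(\mathrm dx,\mathrm dy)
\]
has total mass tending to one, by Corollary \ref{cor:equi}. Let $\pi$ be its normalization, with marginals $\nu_0$ and $\nu_1$. By \eqref{eq:chain}, the $j$-th weight differs from $\psi(\phi(y)/r-W(s_1)z_j)$ by an amount tending uniformly to zero as $r\to0$. So \eqref{eq:psi} gives
\[
\nu_i\le(1+o(1))\frac{\Lambda^k}{|B_{s_i}|}\,m_E,\qquad i=0,1 .
\]
Moreover, $\phi/r$ lies $\nu_i$-a.e.\ within $2\eps$ of $B_{s_i}+\Lambda\Z^k$.

Put $I_i=[s_i,s_i+\eps b(s_i)]$ for $i\in\{0,\frac12,1\}$. By \eqref{eq:generic} and the Lebesgue point property,
\begin{equation}\label{eq:leb}
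\sup_{x\in E}\frac1{|I_i|}\int_{I_i}|\rho(s,x)-\rho(s_i)|\ud s=o(1).
\end{equation}
For $i=0,1$ let $\mu_i$ be the product of the uniform probability measure on $I_i$ with $\nu_i$. Since $E$ has diameter at most $2\eps$, this is a chronological pair in the box when $\eps$ is small. With $c_\eps=\eps|B|\Lambda^{-k}m(E)$, the bound for $\nu_i$ and \eqref{eq:leb} give
\begin{equation}\label{eq:entend}
\Ent(\mu_i)\le-\log\big(c_\eps F(s_i)^N\big)+o(1),\qquad i=0,1 .
\end{equation}
Let $\eta$ be a plan for this pair as in Definition \ref{def:tcd}.

\smallskip\noindent\emph{Step 3: the action of the optimal plan.}
For $u\in[0,1]$ consider the times $s_i+\eps b(s_i)u$, $i=0,1$. Their difference is $T_u=T+O(\eps)$. For $\pi$-a.e.\ $(x,y)$ there are an index $j$ with $\psi(\phi(x)/r-z_j)>0$ and a chain from $x$ to $y$ satisfying \eqref{eq:chain}. Divide the interval between the two times into $l$ equal parts. During the $a$-th part, follow a $d_{t^a}$-geodesic from $x^{a-1}$ to $x^a$ at constant speed. That part lies within $C\eps$ of $t^a$. By \eqref{eq:cont} the resulting curve has $v\le Cr$, and
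\[
\frac1{r^2}\int v^2\ud s\le\frac lT\sum_a|z_{ja}|_{t^a}^2+o(1)=\mathcal A(Wz_j)+o(1)=Q_1\Big(\frac{\phi(y)}r\Big)-Q_0\Big(\frac{\phi(x)}r\Big)+o(1),
\]
uniformly in $u$, $x$ and $y$. The last step uses the equality case of \eqref{eq:model}. The deficit of this curve is at most $\frac12(1+Cr^2)\int v^2$. Compare $\eta$ with the coupling induced by $\mathrm du\otimes\pi$. We obtain
\[
\E L^p\ge\int_0^1T_u^p\ud u-\frac p2T^{p-1}r^2(q+o(1)),\qquad q:=\int Q_1(\phi/r)\ud\nu_1-\int Q_0(\phi/r)\ud\nu_0 .
\]
Note that $|q|\le C$. Conversely, concavity gives $L^p\le\Delta^p-p\Delta^{p-1}\mD$ for each curve of $\eta$. Here $\Delta=T+O(\eps)$, and $\E\Delta^p\le\int_0^1T_u^p\ud u$ by \eqref{eq:monotone}. Therefore
\begin{equation}\label{eq:action}
\E\int v^2\ud s\le2\,\E\mD\le r^2(q+o(1)).
\end{equation}

\smallskip\noindent\emph{Step 4: the plan stays over $E$.}
Keep $\eps$ fixed and let $r\to0$. By \eqref{eq:entend}, Lemma \ref{lem:occ} applies with a modulus independent of $r$. The curves $\beta$ start in $E$, and by \eqref{eq:action} their $d$-length tends to zero in probability. Since $E$ is compact, $m(\{0<d(\cdot,E)\le\delta\})\to0$ as $\delta\to0$. Define
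\[
R=\{s\in[t_0,t_1]: v(s)\le1/2,\ \beta_s\in E\},\qquad R^c=[t_0,t_1]\setminus R .
\]
Lemma \ref{lem:occ} and \eqref{eq:deficit} now show that
\begin{equation}\label{eq:bad}
\E|R^c|\to0\qquad\text{as }r\to0 .
\end{equation}
The time coordinate $t_{1/2}$ of $e_{1/2}(\gamma)$ differs from $(t_0+t_1)/2$ by at most $\mD$. Also $(t_0+t_1)/2\in I_{1/2}$, because $b$ is affine. So the distance from $e_{1/2}(\gamma)$ to the compact set $I_{1/2}\times E$ tends to zero in probability. Using Lemma \ref{lem:occ} in the same way, we get
\begin{equation}\label{eq:midE}
\mu_{1/2}(I_{1/2}\times E)\to1\qquad\text{as }r\to0 .
\end{equation}

\smallskip\noindent\emph{Step 5: the plan follows the model.}
Let $\xi(s)$ be $\phi(\beta_s)/r$, shifted by the element of $\Lambda\Z^k$ that puts $\xi(t_0)$ within $2\eps$ of $B$. Fix $s_2>s_1$ in $J'$, so that $t_1\le s_2$ for small $\eps$. Define
\[
\tilde\xi(s)=\xi(t_0)+\int_{R\cap(-\infty,s]}\dot\xi,\qquad s\in[s_0,s_2].
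\]
We always have $|\dot\xi|\le Cv/r$. By Cauchy--Schwarz, \eqref{eq:action} and \eqref{eq:bad},
\[
\E\sup_{[t_0,t_1]}|\xi-\tilde\xi|\le C\,(\E|R^c|)^{1/2}=o(1).
\]
On $R$, inequality \eqref{eq:ugplan} says that $\dot\xi^TG(s,\beta_s)^{-1}\dot\xi\le v^2/r^2$. Together with \eqref{eq:generic} and \eqref{eq:action}, this gives
\begin{equation}\label{eq:energy}
\E\int_{s_0}^{s_2}|\dot{\tilde\xi}|_s^2\ud s\le q+o(1),\qquad\text{where }q=\E\big[Q_1(\xi(t_1))-Q_0(\xi(t_0))\big].
\end{equation}

Now let $\eps\to0$ along a sequence. Choose $r=r(\eps)$ so small that all the terms $o(1)$ above tend to zero, as does $\E\mD$. By \eqref{eq:midE} and Corollary \ref{cor:equi} we can also arrange that
\begin{equation}\label{eq:diag}
\big(1-\mu_{1/2}(I_{1/2}\times E)\big)\,|\log c_\eps|\to0,
\end{equation}
and that the law of $\phi/r$ modulo $\Lambda\Z^k$ under $m_E$ tends to the uniform measure.

By \eqref{eq:energy}, the laws of $\tilde\xi$ are tight in $C([s_0,s_2],\R^k)$. Pass to a subsequence converging in law to a random curve $\xi^\infty$. Since $t_i\to s_i$ in probability, the points $\xi(t_i)$, $i\in\{0,\frac12,1\}$, converge jointly in law to $\xi^\infty(s_i)$. Hence $\xi^\infty(s_0)\in B$ and $\xi^\infty(s_1)\in B_{s_1}+\Lambda\Z^k$ almost surely. By \eqref{eq:energy} and lower semicontinuity,
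\[
\E\,\mathcal A(\xi^\infty)\le\E\big[Q_1(\xi^\infty(s_1))-Q_0(\xi^\infty(s_0))\big].
\]
So equality holds in \eqref{eq:model} almost surely. In particular, $\xi^\infty(s_{1/2})\in B_{s_{1/2}}$ almost surely.

\smallskip\noindent\emph{Step 6: the entropy of the midpoint.}
Let $B^\delta$ be the closed $\delta$-neighbourhood of $B_{s_{1/2}}$. Partition $J\times V$ into
\[
Z_1=\{(s,x)\in I_{1/2}\times E:\phi(x)/r\in B^\delta+\Lambda\Z^k\},\qquad Z_2=(I_{1/2}\times E)\setminus Z_1,
\]
and the remainder $Z_3$. Step 5 shows that $\mu_{1/2}(Z_1)\to1$. By \eqref{eq:leb} and the equidistribution of $\phi/r$,
\[
\bm m(Z_1)\le c_\eps\big(H_\delta+o(1)\big),\qquad H_\delta:=b(s_{1/2})\rho(s_{1/2})\frac{|B^\delta|}{|B|}.
\]
Moreover $\bm m(Z_2)\le Cc_\eps$ and $\bm m(Z_3)\le C$. Thus \eqref{eq:jensen} and \eqref{eq:diag} give
\[
\Ent(\mu_{1/2})\ge-\log(c_\eps H_\delta)-o(1).
\]
Insert this and \eqref{eq:entend} into \eqref{eq:tcd} with $\lambda=1/2$, and divide by $c_\eps^{1/N}$. Since $T_\eta\to T$, we obtain
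\[
H_\delta^{1/N}\ge\sigma^{1/2}(T)\big(F(s_0)+F(s_1)\big).
\]
Finally, $H_\delta\to F(s_{1/2})^N$ as $\delta\to0$.
\end{proof}

\section{The Raychaudhuri inequality}\label{sec:ray}

So far $G$ is only continuous. Its differentiability comes from the freedom to choose $S$.

\begin{proof}[Proof of Theorem \ref{thm:ray}]
The assertions are local in $s$, and countably many boxes cover $Y$. It therefore suffices to prove them on $J$ at a generic point $x_0$ of a box.

Let $S,w,b,F$ be as in Proposition \ref{prop:main}. For each small $h$ and a.e.\ $s$, inequality \eqref{eq:main} reads
\[
F(s-h)+F(s+h)\le\Big(2-\frac KNh^2+O(h^4)\Big)F(s).
\]
Integrating against a nonnegative test function and letting $h\to0$ gives $\ddot F\le-\frac KNF$ as distributions. The function $F$ is locally bounded above and away from zero. So $F$ and $\log F$ have locally semiconcave representatives, and $\Theta=N\dot F/F$ has locally bounded variation and satisfies
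\begin{equation}\label{eq:Theta}
\mathrm d\Theta+(\Theta^2/N+K)\ud s\le0 .
\end{equation}
Taking $S=0$ and $b=1$ shows that $\log\rho$ has a locally semiconcave representative. In particular $\theta\in BV_{\rm loc}$. In general,
\[
\Theta=\theta+\tr(GS)+y,\qquad y:=\dot b/b .
\]
So $\tr(GS)\in BV_{\rm loc}$ for every local solution $S$. Near any given time we can choose $C^1$ solutions which form a basis of the symmetric matrices at each $s$. Hence $G\in BV_{\rm loc}$. Using $\dot S=-SGS$ and $\dot y=-y^2$, inequality \eqref{eq:Theta} becomes
\begin{equation}\label{eq:meas}
\mathrm d\theta+\tr(S\ud G)+\Big[K-\tr(GSGS)-y^2+\frac{(\theta+\tr(GS)+y)^2}N\Big]\mathrm ds\le0 .
\end{equation}

Decompose $\mathrm d\theta=\dot\theta\ud s+\theta^\perp\ud\varsigma$ and $\mathrm dG=\dot G\ud s+G^\perp\ud\varsigma$, where $\varsigma$ is a singular measure. Apply \eqref{eq:meas} to the countably many solutions $(S,y)$ that take rational values at a rational time. At any given time, the values of those defined there are dense among all pairs of a symmetric matrix and a real number. So, outside a null set, the absolutely continuous and singular parts of \eqref{eq:meas} hold for \emph{all} symmetric $S$ and all $y\in\R$.

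The singular part says that $\theta^\perp+\tr(SG^\perp)\le0$ for all $S$. Thus $G^\perp=0$ and $\theta^\perp\le0$. In particular $G$ is locally absolutely continuous, and $\kappa$ is defined. In the absolutely continuous part take
\[
S=G^{-1/2}(y\,\mathrm{Id}-\kappa)G^{-1/2}.
\]
Then $\tr(S\dot G)-\tr(GSGS)=|\kappa|^2-ky^2$ and $\tr(GS)=ky-\tr\kappa$. So for a.e.\ $s$ and all $y\in\R$,
\[
\dot\theta+|\kappa|^2+K-(k+1)y^2+\frac{\big(\theta-\tr\kappa+(k+1)y\big)^2}N\le0 .
\]
Letting $|y|\to\infty$ shows that $k+1\le N$, and that $\theta=\tr\kappa$ if $k+1=N$. In the latter case take $y=0$. Otherwise take $y=(\theta-\tr\kappa)/(n-k)$, for which the last two terms add up to $(\theta-\tr\kappa)^2/(n-k)$. Together with $\theta^\perp\le0$, this proves \eqref{eq:ray}. Finally $|\kappa|^2\le-\dot\theta-K$ is locally integrable, so $G\in W^{1,2}_{\rm loc}$.
\end{proof}

\section{Distortion and rigidity}\label{sec:rigid}

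\subsection{Distortion of distances}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Test \eqref{eq:ray} for $k=0$ against $\chi^2$ and complete the square. For a.e.\ $x$ and all $\chi$, this gives
\begin{equation}\label{eq:hardy0}
\frac1n\int_I(\theta\chi-n\dot\chi)^2\ud s\le\mathcal I(\chi).
\end{equation}
In particular $\mathcal I\ge0$.

Next let $f:X\to\R$ be locally Lipschitz. At a.e.\ point of $X_f$, Theorem \ref{thm:ray} applies with $k=1$ and $\kappa=-\partial_s\log|Df|_s$. Testing against $\chi^2$ gives
\[
\int\Big(\kappa^2+K+\frac{(\theta-\kappa)^2}{n-1}\Big)\chi^2\le2\int\kappa\chi\dot\chi+2\int(\theta-\kappa)\chi\dot\chi .
\]
We have $2(\theta-\kappa)\chi\dot\chi\le(\theta-\kappa)^2\chi^2/(n-1)+(n-1)\dot\chi^2$. If $n=1$, the terms containing $\theta-\kappa$ are absent. In either case
\[
\int_I(\kappa\chi-\dot\chi)^2\ud s\le\mathcal I(\chi).
\]
Let $\mathcal R^2$ be the right side of \eqref{eq:dist}. By Cauchy--Schwarz,
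\[
\Big|\log\frac{\chi(s)|Df|_s}{\chi(t)|Df|_t}\Big|=\Big|\int_s^t\Big(\kappa-\frac{\dot\chi}\chi\Big)\Big|\le\mathcal R .
\]
Outside $X_f$ both gradients vanish. So $\chi(t)|Df|_t\le e^{\mathcal R}\chi(s)|Df|_s$ a.e.\ in $X$.

Take $f=d_s(x,\cdot)$, for which $|Df|_s\le1$. Lemma \ref{lem:StL} at time $t$ gives
\[
d_s(x,y)/\chi(s)\le e^{\mathcal R}d_t(x,y)/\chi(t).
\]
Exchanging the roles of $s$ and $t$ gives the opposite bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Where the functions $\chi$ below do not have compact support in $I$, they are understood as limits of such functions.

(a) Take $\chi=1$ on an interval containing $J$. This gives the estimate. So the metrics are bi-Lipschitz equivalent on all of $X$, locally uniformly in time. If one is complete, all are proper by the Hopf--Rinow theorem. Causal diamonds are then relatively compact, hence compact by \cite[Corollary 4.8]{sou}. Conversely, fix $[s-h,s+h]\subset I$. The diamond with vertices $(s\pm h,x)$ contains the product of $\{s\}$ with a closed $d_s$-ball around $x$, whose radius does not depend on $x$. If diamonds are compact, these balls are compact, and so $d_s$ is complete.

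(b) Let $\chi=1$ on $[s,t]$, and let $\chi$ decrease linearly to zero towards both ends of $I$.

(c) Take $\chi(u)=u/\sqrt s$ on $(0,s]$ and $\chi(u)=\sqrt u$ on $[s,t]$, and let $\chi$ decrease arbitrarily slowly after $t$. With $\ell=\log(t/s)$, the right side of \eqref{eq:dist} tends to $n\ell(1+\ell/4)\le n(1+\ell/2)^2$. Hence $|\log(d_t/d_s)-\ell/2|\le\sqrt n(1+\ell/2)$.

(d) If $|I|>\pi$, a sine arch of length greater than $\pi$ has $\mathcal I<0$, which is impossible. If $I=(0,\pi)$, take $\chi=(\sin-\delta)^+$ and let $\delta\to0$. Then $\mathcal I(\chi)\to0$. So \eqref{eq:dist} gives the claim for $d_s$, and \eqref{eq:hardy0} gives $\theta=n\cot s$.

(e) Here $\theta=n\dot f/f$, so $\dot\theta+\theta^2/n+K=0$. For $k=1$ and $n>1$ we have
\[
\kappa^2+\frac{(\theta-\kappa)^2}{n-1}=\frac{\theta^2}n+\frac n{n-1}\Big(\kappa-\frac\theta n\Big)^2 .
\]
Thus \eqref{eq:ray} forces $\kappa=\dot f/f$. For $n=1$ this is part of Theorem \ref{thm:ray}, and for $n<1$ the set $X_\phi$ is null. So $f(s)|D\phi|_s$ is a.e.\ independent of $s$, for every locally Lipschitz $\phi:X\to\R$. Apply Lemma \ref{lem:StL} to distance functions, as above.
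\end{proof}

\begin{remark}\label{rmk:wave}
Part (b) has the optimal order. On $I\times X$, with $I=(-T,T)$ and $X=(-T,T)\times\R^2$, consider the plane wave
\[
-\mathrm ds^2+\mathrm dz^2+f(s-z)^2\big(e^{2a(s-z)}\mathrm dx^2+e^{-2a(s-z)}\mathrm dy^2\big),\qquad\ddot f+\dot a^2f=0 .
\]
It is Ricci flat, so it satisfies $\TCD_p(0,4)$ locally by \cite{mcc,MS}. For $\delta\ll T$ choose a smooth $a$, zero on $(-\infty,0]$ and constant on $[\delta,\infty)$, with $\int\dot a^2=1/(4T)$ and $a(\delta)\ge\frac14\sqrt{\delta/T}$. Take $f=1$ on $(-\infty,0]$. Then $f(u)\ge1-u/(4T)\ge1/2$ for $0\le u\le2T$. For nearby points on an $x$-line in $\{z=0\}$, the quantity $\log(d_\delta/d_0)$ approaches $a(\delta)+\log f(\delta)\ge\frac14\sqrt{\delta/T}-\delta/(2T)$. The upper bound in (b) is asymptotic to $\sqrt{6\delta/T}$.
\end{remark}

\subsection{Splitting}

\begin{proof}[Proof of Theorem \ref{thm:split}]
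Corollary \ref{cor:main}(b) with $s_\pm=\pm\infty$ shows that $d_s=d$ is constant. The same functions $\chi$ in \eqref{eq:hardy0} give $\theta=0$ on a.e.\ fibre. By Fubini's theorem, $m_s=m_0$ for a.e.\ $s$.

It remains to treat the slice. A statement of this kind was proved for non-branching generalized cones in \cite[Theorem 6.1]{CKS}; we give a direct argument. Let $d$ be complete, hence proper, and assume the global condition. By Jensen's inequality, $\tau=\sqrt{\Delta^2-d^2}$, and maximizers of positive length project to constant speed geodesics of $X$.

Let $\nu_0,\nu_1$ be compactly supported probability measures on $X$ with bounded densities. Put
\[
b_i=e^{-\Ent_{m_0}(\nu_i)/n},\qquad b_\lambda=(1-\lambda)b_0+\lambda b_1 .
\]
For large $T$, let $\mu_0$ and $\mu_1$ be the products of $\nu_0$ and $\nu_1$ with the uniform probability measures on $[0,b_0]$ and $[T,T+b_1]$. This pair is chronological, and $e^{-\Ent(\mu_i)/N}=b_i$. Let $\eta$ be a plan as in Definition \ref{def:tcd}. Uniformly on the supports,
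\[
\tau^p=\Delta^p-\frac p2T^{p-2}(d^2+o(1))\qquad\text{as }T\to\infty .
\]
Compare $\eta$ with the product of the monotone coupling in time and an optimal coupling in $X$, and use \eqref{eq:monotone}. This gives $\E d^2\le W_2(\nu_0,\nu_1)^2+o(1)$. Along a subsequence, the projections of the plans to $X$ therefore converge to an optimal geodesic plan. Let $\nu_\lambda$ be its marginals.

The measure $\mu_\lambda$ is concentrated on times in an interval of length $b_\lambda$. So its projection $\nu_\lambda^T$ to $X$ satisfies $\Ent_{m_0}(\nu^T_\lambda)\le\Ent(\mu_\lambda)+\log b_\lambda$. By \eqref{eq:tcd} we have $\Ent(\mu_\lambda)\le-N\log b_\lambda$. Lower semicontinuity of the entropy gives $\Ent_{m_0}(\nu_\lambda)\le-n\log b_\lambda$, that is,
\[
e^{-\Ent_{m_0}(\nu_\lambda)/n}\ge(1-\lambda)e^{-\Ent_{m_0}(\nu_0)/n}+\lambda e^{-\Ent_{m_0}(\nu_1)/n}.
\]
This is the entropic $\mathrm{CD}(0,n)$ inequality.
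\end{proof}

\appendix

\section{Timelike maximizers and the lapse}\label{sec:app}

The condition in \cite[Definition 2.9]{sou} asks for \eqref{eq:tcd} along some plan in $\mathrm{OpT}_p(\mu_0,\mu_1)$, whenever that set is not empty. Its elements are the $p$-optimal plans concentrated on timelike maximizers that are absolutely continuous when parametrized proportionally to length.

\begin{prop}\label{prop:compare}
If $\mathcal F$ is log-Lipschitz, then the condition $\TCD_p(K,N)$ of \cite{sou} implies that Definition \ref{def:tcd} holds locally. If $d_s=d$ is constant and complete, it implies that Definition \ref{def:tcd} holds globally.
\end{prop}

\begin{proof}
We must show that $\mathrm{OpT}_p(\mu_0,\mu_1)\neq\varnothing$ for the relevant chronological pairs. These are the pairs in a set with the geometric properties of a box, and, in the second case, all chronological pairs. The causal curves from $\spt\mu_0$ to $\spt\mu_1$ then form a compact set on which $L$ is upper semicontinuous \cite[Propositions 4.6 and 4.7]{sou}. So some plan with the given marginals maximizes $\E L^p$. By measurable selection of maximizers it is $p$-optimal, and it is concentrated on maximizers of positive length. This part does not use the log-Lipschitz condition.

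It remains to show that $\ell:=\sqrt{1-v^2}$ is bounded away from zero on each such maximizer. Let $\omega(t)=Ct$ in \eqref{eq:cont}, and let $H$ be a closed subinterval of the domain with $2C|H|<1$. Suppose that $0<\alpha'<\alpha$, and that $A=H\cap\{\ell\ge\alpha\}$ and $A'=H\cap\{\ell\le\alpha'\}$ both have positive measure. For small $\eps>0$ define
\[
\psi=\frac{1_{A'}}{|A'|}-\frac{2\cdot1_A}{|A|},\qquad q=1+\frac\eps{|H|},\qquad y(s)=s+\eps\int_{\min H}^s\Big(\psi+\frac1{|H|}\Big).
\]
Then $y$ is an increasing bi-Lipschitz map of $H$ onto itself, with $|y(s)-s|\le2\eps$. Hence $|\dot\beta_s|_{y(s)}\le e^{2C\eps}v\le qv$. The squared length element of the curve $(y,\beta)$ is therefore at least
\[
(q+\eps\psi)^2-q^2v^2\ge\ell^2+2q\eps\psi\ge0 .
\]
So this curve is causal. Compared with $\gamma$, it gains at least $\eps/\alpha'+o(\eps)$ in length on $A'$, loses at most $2\eps/\alpha+o(\eps)$ on $A$, and loses nothing elsewhere. Maximality forces $\alpha'\ge\alpha/2$. Thus the essential infimum of $\ell$ on $H$ is at least half its essential supremum. Cover the domain by finitely many overlapping intervals $H$. Since $L>0$, the lower bound follows.
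\end{proof}

\begin{lemma}\label{lem:lapse}
Let $h:I\times X\to(0,\infty)$ be continuous, and equip $I\times X$ with the length $\int\sqrt{h^2-v^2}\ud s$. If every vertical segment is a maximizer, then $h$ does not depend on $x$.
\end{lemma}

\begin{proof}
Fix $s<t$ and put $H(x)=\int_s^th(u,x)\ud u$. Let $x,y$ lie in a small compact ball, let $r=d_s(x,y)$, and let $M$ be large. Consider the curve that follows a geodesic from $x$ to $y$ during $[s,s+Mr]$, rests at $y$, and returns to $x$ during $[t-Mr,t]$. It has $v\le C/M$, so it is causal. Its length is at least $H(y)-Cr/M-o(r)$ as $r\to0$, and by hypothesis at most $H(x)$. Exchanging $x$ and $y$, and letting $M\to\infty$, we get $|H(y)-H(x)|=o(d_s(x,y))$. As $X$ is a length space, $H$ is constant. Since $s$ and $t$ were arbitrary, the claim follows.
\end{proof}

\end{document}
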